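\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\renewcommand{\phi}{\varphi}

\title{A short proof of the dimensional contraction\\ in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gentil's dimensional contraction inequality in Wasserstein distance for diffusion semigroups on a compact Riemannian manifold. The squared entropy difference is linearized by a multiplier, which turns into a source term in the backward heat equation. The inequality then follows from Kantorovich duality and one application of Bochner's inequality for functions.
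\end{abstract}

\section{Introduction}

By a theorem of von Renesse and Sturm \cite{vRS}, the Ricci curvature of a Riemannian manifold is at least $R$ exactly when the heat semigroup contracts the Wasserstein distance $W_2$ by the factor $e^{-Rt}$. This property does not see the dimension. Estimates that do, and that compare two solutions at different times, were obtained in \cite{BGL15,K15,EKS}.

For two solutions at the same time, the dimension appears through their entropies. Let $(P_t)_{t\geq0}$ be a diffusion semigroup with reversible measure $\mu$. Under the curvature-dimension condition $CD(R,m)$, any two probability densities $f,g$ satisfy
\begin{equation}\label{eq-intro}
W_2^2(P_tf\mu,P_tg\mu)\leq e^{-2Rt}W_2^2(f\mu,g\mu)-\frac2m\int_0^te^{-2R(t-u)}\big[\Ent(P_ug)-\Ent(P_uf)\big]^2du.
\end{equation}
This was found by Bolley, Gentil and Guillin \cite{BGG} for the Euclidean heat equation, and proved by Gentil \cite{G} on compact weighted manifolds. We know of three proofs that cover the latter setting.

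\begin{itemize}
\item Gentil \cite{G} starts from the Benamou--Brenier formula over smooth paths \cite{OW} and evolves the momentum by the Hodge--de Rham semigroup. The key estimate rests on a refined Bochner identity for $1$-forms.

\item Bolley, Gentil, Guillin and Kuwada \cite{BGGK} deduce \eqref{eq-intro} from the dimensional evolution variational inequality, one of the main results of \cite{EKS}, by subdividing a Wasserstein geodesic. They also prove that \eqref{eq-intro} implies $CD(R,m)$.

\item Kopfer and Sturm \cite[Thm.~4.7]{KS} treat time-dependent metric measure spaces. They combine the Bakry--Ledoux gradient estimate with Kantorovich duality to get a differential inequality in time along regular curves of measures, and conclude by approximation and subdivision.
\end{itemize}
One can also keep the dimensional term in the Eulerian computation of Otto and Westdickenberg \cite{OW}. That route requires the smooth Benamou--Brenier formula and the solution of a two-parameter family of elliptic equations.

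The aim of this note is to show that \eqref{eq-intro} needs no more tools than the dimension-free contraction. We use no differential forms, no Benamou--Brenier formula, no elliptic equation and no gradient flow structure. The distance $W_2$ is never differentiated, and the initial measures are not approximated.

The method is to write the negative square in \eqref{eq-intro} as a minimum of affine functions of the entropy difference, indexed by a multiplier $\lambda(u)$. For fixed $\lambda$, the entropies add the source $-\lambda\log\rho$ to the backward heat equation, where $\rho$ is the forward solution. After one integration by parts, this source changes $\Gamma_2(h)$ into $\Gamma_2(h)+\lambda Lh$. Completing the square gives the dimensional term.

The frame of the argument is Kuwada's duality \cite{K10} (see also \cite{BGL15}), which is the case $\lambda=0$, and the computation is a Bakry--\'Emery interpolation \cite{BE}. Ambrosio, Gigli and Savar\'e \cite{AGS} combine a Hopf--Lax potential with the logarithm of a density to prove the dimension-free evolution variational inequality. A backward parabolic problem serves the same purpose in \cite[Sec.~11]{AES}. Backward adjoint equations are also used for the contraction of nonlinear diffusions in \cite{AMS,HL}. The ingredient we have not found elsewhere is the source term with a free multiplier, Proposition~\ref{prop-source}.

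Section~\ref{sec-setting} lists the classical facts we use and states the theorem. Section~\ref{sec-source} contains the gradient inequality, and Section~\ref{sec-proof} derives the theorem from it.

\section{Setting and main result}\label{sec-setting}

\subsection{Geometric tools}

\noindent\textbf{The semigroup.} Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $n$, without boundary, with distance $d$ and volume measure $dx$. For $\Psi\in C^\infty(M)$, put $d\mu=e^{-\Psi}dx$ and $L=\Delta-\nabla\Psi\cdot\nabla$. Then $\int hLk\,d\mu=-\int\nabla h\cdot\nabla k\,d\mu$ for smooth $h,k$.

The semigroup $P_u=e^{uL}$ has a symmetric positive kernel $p_u(x,y)$ with respect to $\mu$, which is smooth on $(0,\infty)\times M\times M$. For a probability measure $\nu$ and $u>0$, the function
$$
P_u\nu(y)=\int p_u(x,y)\,d\nu(x)
$$
is thus a smooth positive probability density. It solves $\partial_uP_u\nu=LP_u\nu$, and equals $P_uf$ when $\nu=f\mu$. As $u\to0$, the measure $(P_u\nu)\mu$ tends weakly to $\nu$, and $P_u\phi\to\phi$ in $H^1(\mu)$ for every $\phi\in H^1(\mu)$. The entropy of a density $\rho$ is $\Ent(\rho)=\int\rho\log\rho\,d\mu$.

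\medskip
\noindent\textbf{The curvature-dimension condition.} We assume that, for some $R\in\R$ and $m\geq n$,
\begin{equation}\label{eq-ric}
\Ric+\Hess\,\Psi\geq R+\frac1{m-n}\nabla\Psi\otimes\nabla\Psi .
\end{equation}
If $m=n$, it is understood that $\Psi$ is constant and the last term is absent. Bochner's formula (see \cite[Sec.~C.6]{BGL14}) states that, for smooth $h$,
$$
\Gamma_2(h):=\tfrac12L|\nabla h|^2-\nabla h\cdot\nabla Lh=|\Hess\,h|^2+(\Ric+\Hess\,\Psi)(\nabla h,\nabla h).
$$
Since $|\Hess\,h|^2\geq\frac1n(\Delta h)^2$, and $\frac{a^2}n+\frac{b^2}{m-n}\geq\frac{(a-b)^2}m$ when $m>n$, condition \eqref{eq-ric} gives the usual $CD(R,m)$ inequality
\begin{equation}\label{eq-cd}
\Gamma_2(h)\geq R|\nabla h|^2+\frac1m(Lh)^2 .
\end{equation}

\subsection{The Wasserstein distance}

For probability measures $\nu_0,\nu_1$ on $M$, $W_2^2(\nu_0,\nu_1)$ is the minimum of $\E[d^2(X_0,X_1)]$ over random pairs with $X_i$ of law $\nu_i$. We need three textbook facts, none of which involves curvature.

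\begin{itemize}
\item[(a)] \emph{Hopf--Lax formula} \cite[Thm.~22.46]{V}. For a Lipschitz function $\phi$, let $Q_0\phi=\phi$ and $Q_s\phi(x)=\min_y\{\phi(y)+d^2(x,y)/(2s)\}$ for $s>0$. Then $(s,x)\mapsto Q_s\phi(x)$ is Lipschitz on $[0,1]\times M$, and $\partial_sQ_s\phi=-\frac12|\nabla Q_s\phi|^2$ almost everywhere.

\item[(b)] \emph{Kantorovich duality} \cite[Thm.~5.10]{V}. With the supremum taken over Lipschitz functions,
$$
\frac12W_2^2(\nu_0,\nu_1)=\sup_\phi\Big\{\int Q_1\phi\,d\nu_1-\int\phi\,d\nu_0\Big\}.
$$

\item[(c)] \emph{Random geodesics} \cite[Cor.~7.22]{V}. An optimal pair can be joined by a random minimizing geodesic $(\gamma_s)_{s\in[0,1]}$ of constant speed. Thus $\gamma_0,\gamma_1$ have laws $\nu_0,\nu_1$, and for every $s$ we have $|\dot\gamma_s|\leq\operatorname{diam}M$ and $\E|\dot\gamma_s|^2=W_2^2(\nu_0,\nu_1)$.
\end{itemize}

\subsection{Main result}

\begin{theorem}[Dimensional contraction]\label{thm-main}
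Assume \eqref{eq-ric}. Let $\nu_0,\nu_1$ be probability measures on $M$, and put $D(u)=\Ent(P_u\nu_1)-\Ent(P_u\nu_0)$ for $u>0$. Then for every $t>0$,
\begin{equation}\label{eq-main}
W_2^2\big((P_t\nu_0)\mu,(P_t\nu_1)\mu\big)\leq e^{-2Rt}W_2^2(\nu_0,\nu_1)-\frac2m\int_0^te^{-2R(t-u)}D(u)^2\,du .
\end{equation}
\end{theorem}

\begin{remark}
For $\nu_0=f\mu$ and $\nu_1=g\mu$ this is \eqref{eq-intro}, the case $t=0$ being trivial. The main theorem of \cite{G} is the case where $f$ and $g$ are smooth.
\end{remark}

\section{Gradient inequality for the heat equation with a source}\label{sec-source}

For $\lambda=0$, the next statement is the integrated form of the classical bound $e^{2Rt}|\nabla P_t\phi|^2\leq P_t|\nabla\phi|^2$.

\begin{proposition}\label{prop-source}
Assume \eqref{eq-cd}. Let $t>0$ and $\lambda\in C_c^\infty(0,t)$. Let $\nu$ be a probability measure, $\rho_u=P_u\nu$, and let $\phi$ be a Lipschitz function. Then the smooth function
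$$
H=P_t\phi+\int_0^t\lambda(u)P_u(\log\rho_u)\,du
$$
satisfies
\begin{equation}\label{eq-source}
e^{2Rt}\int|\nabla H|^2d\nu\leq\int|\nabla\phi|^2\rho_t\,d\mu+\frac m2\int_0^te^{2R(t-u)}\lambda(u)^2du .
\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda$ vanishes near $0$, the function $\lambda(r)\log\rho_r$ is smooth on $[0,t]\times M$. Hence
$$
h_u=P_{t-u}\phi+\int_u^t\lambda(r)P_{r-u}(\log\rho_r)\,dr
$$
is smooth on $[0,t)\times M$, with $h_0=H$ and $\partial_uh_u=-Lh_u-\lambda(u)\log\rho_u$.

For $0<u<t$, let $\Lambda(u)=\int|\nabla h_u|^2\rho_u\,d\mu$. Using $\partial_u\rho_u=L\rho_u$ and $\rho_u\nabla\log\rho_u=\nabla\rho_u$, and integrating by parts, we get
\begin{align*}
\Lambda'&=\int\big(L|\nabla h_u|^2-2\nabla h_u\cdot\nabla Lh_u\big)\rho_u\,d\mu-2\lambda\int\nabla h_u\cdot\nabla\rho_u\,d\mu\\
&=2\int\big(\Gamma_2(h_u)+\lambda Lh_u\big)\rho_u\,d\mu\ \geq\ 2R\Lambda-\frac m2\lambda^2 .
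\end{align*}
The last step is \eqref{eq-cd} together with $\frac{a^2}m+\lambda a\geq-\frac m4\lambda^2$. Therefore
$$
\big(e^{2R(t-u)}\Lambda(u)\big)'\geq-\frac m2e^{2R(t-u)}\lambda(u)^2 .
$$
Integration over $(0,t)$ gives \eqref{eq-source}, once the boundary values are identified. As $u\to0$, we have $|\nabla h_u|^2\to|\nabla H|^2$ uniformly and $\rho_u\mu\to\nu$ weakly, so $\Lambda(u)\to\int|\nabla H|^2d\nu$. As $u\to t$, we have $h_u=P_{t-u}\phi\to\phi$ in $H^1(\mu)$ and $\rho_u\to\rho_t$ uniformly, so $\Lambda(u)\to\int|\nabla\phi|^2\rho_t\,d\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\noindent\textbf{The linearized inequality.} Let $\gamma$ be the random geodesic given by (c), let $\nu_s$ be the law of $\gamma_s$, and set
$$
\rho_{s,u}=P_u\nu_s=\E\big[p_u(\gamma_s,\cdot)\big].
$$
Here $\gamma_s=\exp_{\gamma_0}(s\dot\gamma_0)$ with $\dot\gamma_0$ in a compact subset of $TM$. We may therefore differentiate under the expectation, and $\rho$ is smooth and positive on $[0,1]\times(0,\infty)\times M$. For continuous $k$ and $u>0$ we have $\int k\rho_{s,u}\,d\mu=\E[P_uk(\gamma_s)]$, so that
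\begin{equation}\label{eq-ds}
\int k\,\partial_s\rho_{s,u}\,d\mu=\E\big[\nabla P_uk(\gamma_s)\cdot\dot\gamma_s\big].
\end{equation}

Fix a Lipschitz function $\phi$ and $\lambda\in C_c^\infty(0,t)$. By (a), the function
$$
F(s)=\int Q_s\phi\;\rho_{s,t}\,d\mu+\int_0^t\lambda(u)\Ent(\rho_{s,u})\,du
$$
is Lipschitz on $[0,1]$. Note that $\partial_s\Ent(\rho_{s,u})=\int\log\rho_{s,u}\;\partial_s\rho_{s,u}\,d\mu$, because mass is conserved. We use (a), and \eqref{eq-ds} with $k=Q_s\phi$ and with $k=\log\rho_{s,u}$. For almost every $s$, this gives
$$
F'(s)=-\frac12\int|\nabla Q_s\phi|^2\rho_{s,t}\,d\mu+\E\big[\nabla H_s(\gamma_s)\cdot\dot\gamma_s\big],
$$
where
$$
H_s=P_tQ_s\phi+\int_0^t\lambda(u)P_u(\log\rho_{s,u})\,du .
$$
By Young's inequality and (c),
$$
\E\big[\nabla H_s(\gamma_s)\cdot\dot\gamma_s\big]\leq\frac{e^{2Rt}}2\int|\nabla H_s|^2d\nu_s+\frac{e^{-2Rt}}2W_2^2(\nu_0,\nu_1).
$$
Apply Proposition~\ref{prop-source} to $\nu_s$ and $Q_s\phi$. The terms in $|\nabla Q_s\phi|^2$ cancel, leaving
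$$
2F'(s)\leq e^{-2Rt}W_2^2(\nu_0,\nu_1)+\frac m2\int_0^te^{2R(t-u)}\lambda(u)^2du .
$$
On the other hand,
$$
F(1)-F(0)=\int Q_1\phi\;P_t\nu_1\,d\mu-\int\phi\;P_t\nu_0\,d\mu+\int_0^t\lambda D\,du .
$$
Integrating the bound on $F'$ over $[0,1]$ and taking the supremum over $\phi$, we obtain from (b)
\begin{equation}\label{eq-linear}
W_2^2\big((P_t\nu_0)\mu,(P_t\nu_1)\mu\big)\leq e^{-2Rt}W_2^2(\nu_0,\nu_1)-\int_0^t\Big(2\lambda D-\frac m2e^{2R(t-u)}\lambda^2\Big)du .
\end{equation}

\medskip
\noindent\textbf{Choice of the multiplier.} The function $D$ is smooth on $(0,t)$. So we may take
$$
\lambda(u)=\frac2m\,\chi(u)\,e^{-2R(t-u)}D(u),\qquad\chi\in C_c^\infty(0,t),\quad0\leq\chi\leq1 .
$$
The integral in \eqref{eq-linear} then equals $\frac2m\int_0^t\chi(2-\chi)e^{-2R(t-u)}D^2\,du$. Letting $\chi$ increase to $1$ gives \eqref{eq-main} by monotone convergence. \qed

\end{document}
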